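\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\br}{\overline}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Sobolev removability of detour sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Ntalampekos: a detour set in $\R^n$ with
uniform H\"older complementary components is removable for continuous $W^{1,p}$
functions when $p>n$. The proof follows one value of the function at a time
along the detour paths. It needs no Whitney cubes, quasihyperbolic geodesics or
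shadows, and it is independent of the work of Jones--Smirnov and
Smith--Stegenga on which the original proof rests.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
This note concerns compact sets across which a continuous function cannot lose
its Sobolev regularity.

\begin{definition}
A compact set $K\subset\R^n$ is \textit{$W^{1,p}$-removable} if every continuous
$f\colon\R^n\to\R$ whose restriction to $\R^n\setminus K$ belongs to
$W^{1,p}(\R^n\setminus K)$ is an element of $W^{1,p}(\R^n)$.
\end{definition}

Jones \cite{Jo} showed that the boundary of a planar John domain is
$W^{1,2}$-removable. Jones and Smirnov \cite{JS} obtained $W^{1,n}$-removability
under a quasihyperbolic condition that holds for all H\"older domains. For the
exponent $p=n$, a characterization in terms of extremal distances has recently
been given in \cite{NtCNED}.

When $K$ has infinitely many complementary components, it may contain points
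that lie on the boundary of none of them, and regularity of the individual
components is not enough. The Sierpi\'nski carpet is the standard example.
Ntalampekos \cite{Nt} identified an additional hypothesis that distinguishes the
Sierpi\'nski gasket from the carpet. He calls $K$ a \textit{detour set} if,
roughly, almost every line in each of $n$ independent directions can be
approximated by paths running through the closures of finitely many components
that the line itself meets.

\subsection{Main result}
We give a new proof of the main theorem of \cite{Nt}. Its hypotheses are spelled
out in Definitions \ref{def:detour}, \ref{def:holder} and \ref{def:holderdetour}.

\begin{theorem}[Ntalampekos {\cite[Theorem 1.5]{Nt}}]\label{thm:intro}
If $n<p\leq\infty$, then every detour set in $\R^n$ with uniform H\"older
complementary components is $W^{1,p}$-removable.
\end{theorem}

The theorem covers the Sierpi\'nski gasket, Apollonian gaskets and certain Julia
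sets \cite[Section 7]{Nt}. The range of $p$ is optimal, because the Sierpi\'nski
gasket is not $W^{1,2}$-removable \cite{NtGasket}.

The proof in \cite{Nt}, which is the only one known to us, has three parts. The
boundary of each component is treated by the method of \cite{JS}. This involves
shadows of Whitney cubes, geodesics that land on the boundary, and the
integrability of the quasihyperbolic distance \cite{SS}. The rest of $K$ is
treated by cutting a line into intervals, taking a detour for each, and merging
the detours that share a component. A second argument of the same kind shows
that $K$ has measure zero.

We work in the target of the map $F=(\pi,f)\colon\R^n\to\R^n$, where $\pi$ is
the projection along a given direction. A point of the target is a pair
consisting of a line $L$ and a value $t$. Two facts hold for almost every such
pair.
\begin{enumerate}[(a)]
\item The value $t$ is not taken at any point where $L$ meets the boundary of a
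component. This comes from the ratio test and a covering argument.
\item Among the closures of components that meet $L$, only finitely many contain
a point where $f=t$. This comes from the Borel--Cantelli lemma.
\end{enumerate}
Suppose that $x,y\in L$ and $f(x)<t<f(y)$. The value $t$ is taken on every close
detour of the segment $[x,y]$. By (b) we can pass to the limit, and by (a) the
limit point lies outside $K$. So $f([x,y]\setminus K)$ contains almost every
value between $f(x)$ and $f(y)$, which gives absolute continuity on $L$. No
merging is needed, and $K$ need not be known in advance to have measure zero.

Several ingredients come from earlier work. The reduction to lines, the
oscillation bound in Proposition \ref{prop:sobolev}(i), and the convergent series
behind (b) appear in \cite{Nt}. Statement (a) is \cite[Proposition 5.3]{Nt},
which is adapted from \cite[Proposition 1]{JS} and also holds for $p=n$. Our
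proof of (a) borrows from the study of Lusin's condition (N), surveyed in
\cite{KMZ}. Bounding the $n$-th power of an oscillation by a finite measure is
the Rad\'o--Reichelderfer method. Selecting a good scale from a power decay and
then covering in the target is an idea of Mal\'y and Martio \cite{MM}. Kauranen
and Koskela \cite{KK} proved that a H\"older continuous $W^{1,n}$ map on a ball
sends the boundary sphere to a set of zero $n$-measure, which is a close relative
of Proposition \ref{prop:sobolev}(ii). For the use of graph maps to control level
sets, see \cite{MSZ}.

\subsection{Organization of the paper}
Section \ref{sec:notation} lists the three textbook results that we quote.
Sections \ref{sec:detour}, \ref{sec:holder} and \ref{sec:sobolev} each contain one
auxiliary statement, and Section \ref{sec:main} combines them to prove the
theorem. Section \ref{sec:remarks} records some by-products.

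\section{Notation and Terminology}\label{sec:notation}

Throughout, $n\geq2$, $m_n$ is Lebesgue measure in $\R^n$, and $B(x,r)$ and
$\br B(x,r)$ are the open and closed balls. A \textit{path} is a continuous map
from an interval, not necessarily compact, into $\R^n$; we identify it with its
image when convenient. We write $a\lesssim b$ for $a\leq Cb$ and specify what $C$
may depend on. We use the following standard facts.

\begin{enumerate}[(F1)]
\item \textit{Morrey's inequality} \cite[Section 4.5.3]{EG}. Let $n<p<\infty$,
and let $h\in W^{1,p}(B(z,r))$ be continuous on $\br B(z,r)$. Then for
$w\in\br B(z,r)$,
\[
|h(w)-h(z)|\leq C(n,p)\,|w-z|^{1-n/p}\,\|\nabla h\|_{L^p(B(z,r))}.
\]
\item \textit{The covering lemma} \cite[Section 1.5.1]{EG}. Any family of closed
balls in $\R^n$ with positive, uniformly bounded radii has a countable disjoint
subfamily whose fivefold enlargements cover the union of the family.
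\item \textit{Absolute continuity on lines} \cite[Section 1.1.3]{Maz}. Let
$V\subset\R^n$ be open, $1\leq p\leq\infty$, and let $v_1,\dots,v_n$ be linearly
independent unit vectors. A continuous $h\in L^p(V)$ belongs to $W^{1,p}(V)$ if
and only if, for each $i$, it is locally absolutely continuous on $L\cap V$ for
a.e.\ line $L$ parallel to $v_i$ and its classical derivative $\partial_{v_i}h$
is in $L^p(V)$. In that case the classical and weak derivatives agree a.e.
\end{enumerate}

\section{Detour sets}\label{sec:detour}

Let $K\subset\R^n$ be compact with infinitely many complementary components. We
denote the unbounded one by $\Omega_0$ and the others by $\Omega_1,\Omega_2,\dots$.

\begin{definition}[{\cite[Definition 3.1]{Nt}}]\label{def:detour}
A line $L$ has the \textit{detour property} if for each $\varepsilon>0$ some path
$\gamma$, at Hausdorff distance at most $\varepsilon$ from $L$, is covered by
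finitely many sets $\br\Omega_k$ that all meet $L$. We call $K$ a \textit{detour
set} if, in each of $n$ linearly independent directions, almost every line has
this property.
\end{definition}

The definition enters only through the next lemma.

\begin{lemma}\label{lem:detour}
Let $L$ have the detour property, let $f\colon\R^n\to\R$ be continuous, and let
$x,y\in L$ and $f(x)<t<f(y)$. Suppose that
\[
Z=\{k\geq0:\ \br\Omega_k\cap L\neq\emptyset\ \text{ and }\ t\in f(\br\Omega_k)\}
\]
is finite. Then $f(z)=t$ for some $z\in[x,y]\cap\bigcup_{k\in Z}\br\Omega_k$.
\end{lemma}

\begin{proof}
Take $\gamma$ as in Definition \ref{def:detour}, and let $P$ be the orthogonal
projection onto $L$. The image of $P\circ\gamma$ is connected and unbounded in
both directions, so it is all of $L$. Choose parameters $a,b$ with
$P(\gamma(a))=x$ and $P(\gamma(b))=y$ such that $P\circ\gamma$ takes neither value
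strictly between $a$ and $b$. The corresponding subpath projects into $[x,y]$. It
therefore stays within distance $\varepsilon$ of $[x,y]$, and its ends are within
$\varepsilon$ of $x$ and $y$.

For small $\varepsilon$ we have $f(\gamma(a))<t<f(\gamma(b))$, so $f=t$ at some
point of the subpath. This point lies in a set $\br\Omega_k$ that meets $L$, and
then $k\in Z$. Letting $\varepsilon\to0$, we find that the closed set
$f^{-1}(t)\cap\bigcup_{k\in Z}\br\Omega_k$ has distance zero from the compact set
$[x,y]$. Hence the two sets intersect.
\end{proof}

\section{H\"older domains}\label{sec:holder}

For a domain $D\subsetneq\R^n$ and $z\in D$ we put
\[
\delta_D(z)=\dist(z,\partial D),\qquad B_z=\br B(z,\delta_D(z)/2)\subset D.
\]
The \textit{quasihyperbolic length} of a rectifiable path $\gamma$ in $D$ is
$\int_\gamma ds/\delta_D$. Its infimum over the paths from $z$ to $w$ is denoted
by $k_D(z,w)$.

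\begin{definition}\label{def:holder}
Let $\alpha\in(0,1]$ and $c>0$. We call $D$ an \textit{$(\alpha,c)$-H\"older
domain} with \textit{basepoint} $x_0\in D$ if
\begin{equation}\label{eq:holder}
k_D(z,x_0)\leq\frac1\alpha\log\frac{\delta_D(x_0)}{\delta_D(z)}+c
\qquad\text{for all } z\in D.
\end{equation}
\end{definition}

The following is a discrete substitute for the facts about geodesics in
\cite[Lemmas 4.2 and 4.4]{Nt}.

\begin{lemma}\label{lem:chain}
Let $D$ be an $(\alpha,c)$-H\"older domain with basepoint $x_0$, and set
$\lambda=e^{-\alpha/3}$ and $A=e^{\alpha(c+1/3)}$. Every $x\in\br D$ is the limit
of a sequence $x_0,x_1,x_2,\dots$ in $D$ with
\begin{equation}\label{eq:chain}
|x_{j+1}-x_j|\leq\min\{\delta_D(x_j)/2,\ A\lambda^j\delta_D(x_0)\}
\qquad\text{for all } j\geq0.
\end{equation}
In particular, $D$ is bounded.
\end{lemma}

\begin{proof}
Call a move from $z\in D$ to a point of $B_z$ a \textit{step}, and let $N(z)$ be
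the least number of steps leading from $x_0$ to $z$. Since
$\delta_D\leq3\delta_D(z)/2$ on $B_z$, a path that starts at $z$ and leaves $B_z$
has quasihyperbolic length at least $1/3$. For an integer $N>3k_D(z,x_0)$, some
path from $x_0$ to $z$ can be cut into $N$ pieces of quasihyperbolic length less
than $1/3$, and each piece gives a step. Thus $N(z)\leq3k_D(z,x_0)+1$, and
\eqref{eq:holder} yields
\[
\delta_D(z)\leq e^{\alpha(c-k_D(z,x_0))}\delta_D(x_0)\leq A\lambda^{N(z)}\delta_D(x_0).
\]
For $x\in D$, take a shortest sequence of steps $x_0,\dots,x_{N(x)}=x$. Then
$N(x_j)=j$, so \eqref{eq:chain} holds for $j<N(x)$. We continue the sequence by
repeating $x$.

For $x\in\partial D$, take points $x^i\in D$ tending to $x$, with sequences
$(x^i_j)_{j\geq0}$ as just constructed. Summing \eqref{eq:chain} gives
\begin{equation}\label{eq:tail}
|x^i-x^i_j|\leq A(1-\lambda)^{-1}\lambda^j\delta_D(x_0).
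\end{equation}
By a diagonal argument we may assume that, for each $j$, the points $x^i_j$
converge to some $x_j$ as $i\to\infty$. Both \eqref{eq:chain} and \eqref{eq:tail}
pass to the limit. The first shows by induction that $x_j\in D$, and the second
shows that $x_j\to x$.
\end{proof}

\section{Sobolev function estimates}\label{sec:sobolev}

\begin{prop}\label{prop:sobolev}
Let $D\subset\R^n$ be an $(\alpha,c)$-H\"older domain and $n<p<\infty$. If
$F\colon\br D\to\R^n$ is continuous and its coordinates lie in $W^{1,p}(D)$, then
\begin{enumerate}[\upshape(i)]
\item $\diam(F(\br D))^n\leq C(n,p,\alpha,c)\int_D(1+|\nabla F|^p)$, and
\item $m_n(F(\partial D))=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Implicit constants depend only on $n,p,\alpha,c$. Let $\mu$ be the finite measure
on $D$ with density $1+|\nabla F|^p$, and put $s=1-n/p>0$. Note that
$s/n+1/p=1/n$ and $\delta_D(z)\lesssim\mu(B_z)^{1/n}$. So (F1) gives
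\begin{equation}\label{eq:morrey}
|F(w)-F(z)|\lesssim|w-z|^s\mu(B_z)^{1/p}\lesssim\mu(B_z)^{1/n}
\qquad\text{for } z\in D,\ w\in B_z.
\end{equation}
Given $x\in\br D$, take the sequence from Lemma \ref{lem:chain} and set
$d_j=|F(x)-F(x_j)|$. By continuity, \eqref{eq:chain} and the first inequality in
\eqref{eq:morrey},
\begin{equation}\label{eq:decay}
\begin{aligned}
d_j\leq\sum_{i\geq j}|F(x_{i+1})-F(x_i)|
&\lesssim\sum_{i\geq j}\lambda^{si}\delta_D(x_0)^s\mu(D)^{1/p}\\
&\lesssim\lambda^{sj}\mu(D)^{1/n}.
\end{aligned}
\end{equation}
Taking $j=0$ proves (i).

For (ii), let $x\in\partial D$ and $\theta=\lambda^{s/2}\in(\lambda^s,1)$. Then
$d_{j+1}\leq\theta d_j$ for infinitely many $j$. Otherwise $d_j/\theta^j$ would
eventually be positive and increasing, whereas it tends to $0$ by
\eqref{eq:decay}. For each such $j$,
\[
(1-\theta)d_j\leq d_j-d_{j+1}\leq|F(x_{j+1})-F(x_j)|\lesssim\mu(B_{x_j})^{1/n}.
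\]
Also $\delta_D(x_j)\to0$. Hence, for a large constant $M=M(n,p,\alpha,c)$, the
balls
\[
B_z'=\br B\bigl(F(z),M\mu(B_z)^{1/n}\bigr),\qquad z\in D,
\]
have two properties. First, for every $\varepsilon>0$ those with
$\delta_D(z)<\varepsilon$ cover $F(\partial D)$. Second, $F(B_z)\subset B'_z$, by
\eqref{eq:morrey}.

Apply (F2) to this cover to obtain disjoint balls $B'_{z_i}$ with
$\delta_D(z_i)<\varepsilon$ whose fivefold enlargements cover $F(\partial D)$. By
the second property the balls $B_{z_i}$ are disjoint as well. Therefore
\[
m_n(F(\partial D))\lesssim\sum_i\mu(B_{z_i})
\leq\mu(\{z\in D:\delta_D(z)<2\varepsilon\}).
\]
Since $\mu$ is finite, the right side tends to $0$ with $\varepsilon$.
\end{proof}

\section{Main Theorem}\label{sec:main}

The uniformity hypothesis of Theorem \ref{thm:intro} has the following meaning.

\begin{definition}[{\cite[Definition 6.1]{Nt}}]\label{def:holderdetour}
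A detour set $K$ is a \textit{H\"older detour set} if, for some $\alpha,c$ and
some ball $B(0,R)\supset\partial\Omega_0$, the sets $\Omega_0\cap B(0,R)$ and
$\Omega_k$, $k\geq1$, are all $(\alpha,c)$-H\"older domains.
\end{definition}

\begin{theorem}\label{thm:main}
Suppose that $K\subset\R^n$ is a H\"older detour set, $n<p\leq\infty$, and
$f\in W^{1,p}(\R^n\setminus K)$ is continuous on $\R^n$. Then
$f\in W^{1,p}(\R^n)$.
\end{theorem}

\begin{proof}
Let $g=|\nabla f|$ on $\R^n\setminus K$ and $g=0$ on $K$, so that
$g\in L^p(\R^n)$. Also $f\in L^p(\R^n)$, because $f$ is bounded on $K$. We claim
that for a.e.\ line $L$ in each of the $n$ directions of Definition
\ref{def:detour},
\begin{equation}\label{eq:goal}
|f(x)-f(y)|\leq\int_{[x,y]}g\,ds<\infty\qquad\text{for all } x,y\in L.
\end{equation}
This makes $f$ locally absolutely continuous on $L$, with derivative at most $g$
in absolute value a.e., so the theorem follows from (F3).

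Fix one of the directions. After a rotation it is that of the last coordinate
axis. Let $\pi\colon\R^n\to\R^{n-1}$ delete the last coordinate, and define
\[
F=(\pi,f)\colon\R^n\to\R^{n-1}\times\R,\qquad
S_k=\pi(\br\Omega_k)\times f(\br\Omega_k)\quad(k\geq1).
\]
Fix a finite exponent $q$ with $n<q\leq p$. The coordinates of $F$ are in
$W^{1,q}(V)$ for every bounded open $V\subset\R^n\setminus K$. So Proposition
\ref{prop:sobolev} applies, with exponent $q$, to each $\Omega_k$, $k\geq1$, and to
$\Omega_0\cap B(0,R)$, whose boundary contains $\partial\Omega_0$. Part (ii) gives
$m_n(F(\partial\Omega_k))=0$ for all $k\geq0$. The set $S_k$ fits in a cube of
side $\diam(F(\br\Omega_k))$, so part (i) gives
\[
\sum_{k\geq1}m_n(S_k)\leq C(n,q,\alpha,c)\sum_{k\geq1}\int_{\Omega_k}(1+|\nabla F|^q)<\infty,
\]
since the $\Omega_k$, $k\geq1$, are disjoint and have bounded union. By the
Borel--Cantelli lemma, the set
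\[
E=\bigcup_{k\geq0}F(\partial\Omega_k)\ \cup\ \limsup_{k\to\infty}S_k
\]
has measure zero.

By Fubini's theorem and (F3), for a.e.\ $u\in\R^{n-1}$ the line $L=\pi^{-1}(u)$
satisfies the following:
\begin{enumerate}[(i)]
\item $L$ has the detour property;
\item $(u,t)\notin E$ for a.e.\ $t\in\R$;
\item $g$ is locally integrable on $L$, and on $L\setminus K$ the function $f$ is
locally absolutely continuous with $|\partial_nf|\leq g$ a.e.
\end{enumerate}
Fix such a line and points $x,y\in L$; we may assume that $f(x)<f(y)$. Let
$t\in(f(x),f(y))$ with $(u,t)\notin E$. An index $k\geq1$ belongs to the set $Z$ of
Lemma \ref{lem:detour} exactly when $(u,t)\in S_k$, so $Z$ is finite. The lemma
provides an index $k$ and a point $z\in[x,y]\cap\br\Omega_k$ with $F(z)=(u,t)$. As
$(u,t)\notin F(\partial\Omega_k)$, we have $z\in\Omega_k$. Also $z\neq x,y$.

Thus almost every point of $(f(x),f(y))$ lies in $f(I)$ for one of the countably
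many open intervals $I$ that make up $(x,y)\setminus K$. By (iii),
\[
f(y)-f(x)\leq\sum_I m_1(f(I))\leq\sum_I\int_I g\,ds\leq\int_{[x,y]}g\,ds<\infty.
\]
This is \eqref{eq:goal}.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

Two statements that serve as inputs in \cite{Nt} are consequences here. Taking
$F$ to be the identity in Proposition \ref{prop:sobolev}(ii) shows that the
boundary of a H\"older domain has measure zero \cite[Corollary 4]{SS}. Next, apply
\eqref{eq:goal} to a smooth compactly supported function that equals the last
coordinate on a ball containing $K$. For a.e.\ vertical line and all its points
$x,y$ in that ball, we get $|x-y|\leq m_1([x,y]\setminus K)$. Hence $m_n(K)=0$,
which is part of \cite[Lemma 6.2]{Nt}.

Finally, the proof of Lemma \ref{lem:detour} never uses that a detour path is
covered by \textit{finitely many} closures of components. Theorem \ref{thm:main}
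therefore remains true if Definition \ref{def:detour} asks only that $\gamma$ lie
in the union of the sets $\br\Omega_k$ that meet $L$.

\end{document}
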